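\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\pinch}{\mathcal{V}^{\bullet}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\heading}[1]{\medskip\par\noindent{\bf #1}}

\title{Shellability of pinched Veronese posets in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take the non-negative integer vectors of length $n$ with coordinate sum $m$,
delete one vector $v$, and order the monoid generated by the others by
divisibility. We prove that all intervals of this poset are shellable, except
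when $m\geq3$ and $v$ is a permutation of $(m-2,2,0,\dots,0)$, where the
statement is false. Tancer proved this for $v=(1,\dots,1)$ and $m=n\geq4$. Our
result includes the case $m=n=3$, which he left open.

The shellings come from rewriting rules that may depend on an unbounded part of
a chain. The same method shows that a quadratic Gr\"obner basis of the toric
ideal always gives shellable intervals.

We can also delete many vectors at once. In particular, the monomials of degree
$m$ that involve at most $s$ of $n$ variables generate a Koszul ring whenever
$s\geq 3n/4$.
\end{abstract}

\section{Introduction}
Which generators of a Veronese poset can be deleted without losing the
shellability of its intervals? We answer this question completely for one
generator, and we give a sufficient condition for many generators.

Let $\A_{m,n}$ be the set of vectors in $\mathbb{N}_0^n$ with coordinate sum
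$m$. A subset $\A\subseteq\A_{m,n}$ generates an additive monoid $\Lambda$. We
write $P(\A)$ for the poset on $\Lambda$ in which $\yy\leq\zz$ means
$\zz-\yy\in\Lambda$. The poset $P(\A_{m,n})$ is the \emph{Veronese poset}.
Deleting $(1,\dots,1)$ from $\A_{n,n}$ gives a set $\A_n^\bullet$ and the $n$-th
\emph{pinched Veronese poset} $\pinch_n=P(\A^\bullet_n)$.

Tancer~\cite{Tan} proved that the intervals of $\pinch_n$ are shellable when
$n\geq4$. The case $n=3$ was left open there, and it is also raised in Conca's
survey~\cite{Con}. Our main theorem settles this case and allows any degree, any
number of coordinates and any deleted vector.

\begin{theorem}\label{t:one}
Let $m,n\geq2$ and $v\in\A_{m,n}$. If $m\geq3$ and $v$ is a permutation of
$(m-2,2,0,\dots,0)$, then $P(\A_{m,n}\setminus\{v\})$ has an interval that is not
Cohen--Macaulay. In all other cases, every interval of
$P(\A_{m,n}\setminus\{v\})$ is shellable. In particular, every interval of
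$\pinch_3$ is shellable.
\end{theorem}

The second theorem extends Tancer's result in another direction.

\begin{theorem}\label{t:many}
Partition the $n$ coordinates into four nonempty classes. Let $\A$ arise from
$\A_{m,n}$ by deleting any set of vectors, each of which has a nonzero coordinate
in every class. Then the toric ideal of $\A$ has a quadratic Gr\"obner basis, and
every interval of $P(\A)$ is shellable.
\end{theorem}

For example, if $n\geq4$, we may delete any set of interior lattice points of the
simplex spanned by $\A_{m,n}$. For $m=n$ the only such point is $(1,\dots,1)$.

\heading{Why $\pinch_3$ is different.}
Let $\Bbbk[\A]$ be the algebra over a field $\Bbbk$ generated by the monomials
with exponent vectors in $\A$. The ring $\Bbbk[\A_3^\bullet]$ is Koszul by a
theorem of Caviglia~\cite{Cav}; another proof is due to Caviglia and
Conca~\cite{CC}. However, the usual explanations of this property are not
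available. The toric ideal has no quadratic Gr\"obner basis in the toric
coordinates~\cite{CDR}, and Berghofer~\cite{Ber} recently showed that the ring
has no Koszul filtration. Tancer~\cite{Tan} notes that some intervals of
$\pinch_3$ are not lexicographically shellable. Our shelling is not defined by a
lexicographic order. It is described by local changes of a chain, and the change
that is allowed at one rank may depend on arbitrarily distant ranks.

\heading{Consequences in commutative algebra.}
Peeva, Reiner and Sturmfels~\cite[Corollary~2.2]{PRS} showed that $\Bbbk[\A]$ is
Koszul exactly when all intervals of $P(\A)$ are Cohen--Macaulay over $\Bbbk$.
Shellable posets are Cohen--Macaulay over every field. Theorem~\ref{t:one}
therefore strengthens the theorem of Vu~\cite{Vu}, which says that
$\Bbbk[\A_{m,n}\setminus\{v\}]$ is Koszul outside the same exceptional case. (For
$\A^\bullet_n$ with $n\geq4$, the Koszul property goes back to Conca, Herzog,
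Trung and Valla~\cite{CHTV}.)

Let $PV(n,m,s)$ be the algebra generated by the monomials of degree $m$ that
involve at most $s$ of $n$ variables. Conca, De Negri and Rossi~\cite{CDR} asked
when it is quadratic and when it is Koszul. Colarte-G\'omez, Mir\'o-Roig and
Nicklasson~\cite{CMN} proved that it is quadratic for $s>n/2$. We obtain the
Koszul property in a part of this range.

\begin{corollary}\label{c:pv}
Suppose that $\A\subseteq\A_{m,n}$ contains all vectors of $\A_{m,n}$ with at
most $\lceil 3n/4\rceil$ nonzero coordinates. Then the conclusions of
Theorem~\ref{t:many} hold for $\A$. In particular, $PV(n,m,s)$ is Koszul for all
$m$ and all $s\geq3n/4$.
\end{corollary}

Indeed, for $n\geq4$ choose four classes of size at least $\lfloor n/4\rfloor$. A
deleted vector has fewer than $\lfloor n/4\rfloor$ zero coordinates, so it meets
every class. For $n\leq3$ nothing is deleted, and the statement is classical. We
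do not decide the range $n/2<s<3n/4$ in general.

\heading{Other related work.}
One of our tools, Theorem~\ref{t:cii}, says that a quadratic Gr\"obner basis
forces all intervals of $P(\A)$ to be shellable. Shellability was obtained
in~\cite{PRS} under an additional hypothesis on the initial ideal. For an
arbitrary quadratic Gr\"obner basis, Hersh and Welker~\cite{HW} proved that the
open intervals are homotopy equivalent to wedges of spheres of top dimension.
Quadratic Gr\"obner bases for $\A_{m,n}\setminus\{v\}$ were known for
$v=(m,0,\dots,0)$, see~\cite[Theorem~14.2]{Stu}, and for $v=(m-1,1,0,\dots,0)$
with $m\neq3$, see~\cite{Vu}.

\heading{Organization.}
Section~\ref{s:method} states two criteria for shellability, and
Section~\ref{s:critproofs} proves them. Section~\ref{s:prelim} collects facts
about factorizations of monomials. Theorems~\ref{t:one} and~\ref{t:many} are
proved in Sections~\ref{s:one} and~\ref{s:many}. In Section~\ref{s:lex} we show
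that the intervals of $\pinch_n$ are even CL-shellable for $n\geq4$. A reader
interested only in $\pinch_3$ needs just Theorem~\ref{t:ci} and
Lemma~\ref{l:cubic}.

\section{Shelling by rewriting}\label{s:method}

\heading{Shellability.}
A finite bounded graded poset is \emph{shellable} if its maximal chains have a
linear order with the following property. Whenever $c'$ precedes $c$, some
maximal chain $c^*$ preceding $c$ contains $c\cap c'$ and all but one element of
$c$.

\heading{Words.}
From now on we identify vectors with monomials and write $\Lambda$
multiplicatively. Elements of $\A$ are called \emph{letters}. Each interval of
$P(\A)$ is isomorphic to an interval $[1,\zz]$. The maximal chains of $[1,\zz]$
correspond to the \emph{words} $w=w_1\cdots w_k$ whose letters have product
$\zz$; the elements of the chain are the products of the prefixes of $w$. The
$i$-th \emph{cut} of $w$ is the place between $w_i$ and $w_{i+1}$.

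A set $S$ of cuts divides a word into \emph{blocks}. Two words of the same length
\emph{agree on $S$} if their corresponding blocks have equal products.

\heading{Moves.}
A \emph{move} at the $i$-th cut replaces $w_iw_{i+1}$ by another ordered pair of
letters with the same product. It changes both letters, and it changes exactly
one element of the chain. A \emph{system} specifies, for each word, which moves
are allowed. This choice may depend on the whole word. A word is
\emph{$S$-reduced} if it has no allowed move at a cut outside $S$. We speak of a
\emph{shelling system} if two conditions hold.
\begin{enumerate}
\item[(C1)] There is no \emph{cycle}, that is, no nonempty sequence of allowed
moves leading from a word back to itself.
\item[(C2)] For every $S$, two $S$-reduced words that agree on $S$ are equal.
\end{enumerate}

\begin{theorem}[First criterion]\label{t:ci}
If $\A$ has a shelling system, then every interval of $P(\A)$ is shellable.
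\end{theorem}

This is a version of the familiar description of a shelling by its restriction
faces. It is convenient because we never have to write down the linear order.

\heading{Standard factorizations.}
A \emph{factorization} of $\zz\in\Lambda$ is a multiset of letters with product
$\zz$. Multisets of letters are the monomials of the polynomial ring with one
variable for each letter, so they can be compared by a term order. A multiset is
\emph{standard} if it is the smallest factorization of its product. Submultisets
of a standard multiset are standard. The toric ideal of $\A$ has a quadratic
Gr\"obner basis exactly when some term order has the following property.
\begin{enumerate}
\item[(Q)] A multiset is standard as soon as all its two-element submultisets
(its \emph{pairs}) are standard.
\end{enumerate}
In this case we say that $\A$ \emph{has a quadratic basis}. To verify (Q), it is
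enough to show that a multiset with only standard pairs is determined by its
product.

\begin{theorem}[Second criterion]\label{t:cii}
If $\A$ has a quadratic basis, then it has a shelling system. Hence every
interval of $P(\A)$ is shellable.
\end{theorem}

\section{Proofs of the two criteria}\label{s:critproofs}

\subsection{Proof of Theorem~\ref{t:ci}}
By (C1), the words with product $\zz$ can be ordered so that each allowed move
leads to an earlier word. Suppose that $w'$ precedes $w$, and let $S$ be the set
of cuts at which their chains meet. The earliest word that agrees with $w$ on $S$
is $S$-reduced, and it is different from $w$. By (C2), the word $w$ is not
$S$-reduced. An allowed move at a cut outside $S$ turns $w$ into an earlier word,
whose chain is the required $c^*$. \qed

\subsection{Proof of Theorem~\ref{t:cii}}
Fix a term order satisfying (Q). Two letters $g,h$, possibly equal, \emph{clash}
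if $\{g,h\}$ is not standard. The \emph{level} of an occurrence of a letter in a
word is the greatest length of a subsequence that ends at this occurrence and in
which consecutive terms clash. (Such levels underlie the normal form of Cartier
and Foata~\cite{CF} for partially commuting letters.) The \emph{label} of the
occurrence is the pair (level, letter). We compare labels lexicographically,
using any linear order on $\A$.

Swapping two adjacent letters that do not clash preserves the relative order of
any two clashing occurrences. Hence every occurrence keeps its label. We allow
the following moves.
\begin{enumerate}[(a)]
\item Replace two adjacent clashing letters by the standard pair with the same
product, in either order.
\item Swap two adjacent letters that do not clash, provided that the left one has
the smaller label.
\end{enumerate}
Equal adjacent letters that do not clash have equal labels, so (b) does change
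the word. A move (a) lowers the multiset of letters in the term order. A move (b)
preserves this multiset and lowers the number of pairs $i<j$ such that $w_i$ has
a smaller label than $w_j$. This proves (C1).

In a block of an $S$-reduced word the labels weakly decrease. Of two clashing
occurrences, adjacent or not, the later one has the greater level. Thus no two
letters of the block clash, and the block is standard by (Q). Consequently, two
$S$-reduced words that agree on $S$ have the same multiset of letters in each
block. One arises from the other by swaps of adjacent non-clashing letters inside
the blocks, so corresponding blocks carry the same multiset of labels. In both
words these labels are arranged in weakly decreasing order. The words are
therefore equal, which proves (C2). \qed

\section{Preliminaries on factorizations}\label{s:prelim}

\heading{Greedy factorizations.}
List the letters in some order. Take the reverse lexicographic term order in
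which earlier letters are smaller variables. The standard factorization of $\zz$
is then found \emph{greedily}: take the earliest letter $g$ with
$\zz/g\in\Lambda$, and continue with $\zz/g$.

\heading{Sorted factorizations.}
The \emph{lexicographic list} of $\A_{m,n}$ starts with $x_1^m,x_1^{m-1}x_2$ and
ends with $x_{n-1}x_n^{m-1},x_n^m$. Given a monomial $\zz$ of degree divisible by
$m$, write out its variables with weakly increasing indices and cut this string
into pieces of length $m$. The result is the \emph{sorted} factorization of $\zz$
over $\A_{m,n}$. Call a monomial \emph{long} if it is divisible by $x_1x_n$. The
following facts are immediate.
\begin{enumerate}
\item[(F1)] The first piece is the earliest divisor of $\zz$ in the lexicographic
list.
\item[(F2)] A multiset is sorted if and only if all its pairs are sorted.
\item[(F3)] A long monomial forms a sorted pair only with $x_1^m$ and $x_n^m$. A
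pair $\{g,g\}$ is sorted only if $g$ is a power of a variable.
\end{enumerate}
Facts (F1) and (F2) give the well-known quadratic basis of $\A_{m,n}$.

\heading{Splitting a variable and adding letters.}
The next statement is a special case of the theorem of Aoki, Hibi, Ohsugi and
Takemura on nested configurations~\cite{AHOT}. We include a short proof.

\begin{proposition}\label{p:split}
Let $\A\subseteq\A_{m,n}$ have a quadratic basis. Let $\A'\subseteq\A_{m,n+1}$
consist of the monomials whose image under $x_{n+1}\mapsto x_n$ lies in $\A$.
Then $\A'$ has a quadratic basis.
\end{proposition}

\begin{proof}
Choose distinct numbers $\varepsilon_g\in(0,1)$ for $g\in\A$. Give a letter of
$\A'$ with image $g$ one \emph{slot} for each factor $x_n$ of $g$, and let the
$i$-th slot cost $i+\varepsilon_g$. If the exponent of $x_{n+1}$ in the letter is
$e$, its first $e$ slots are \emph{occupied}. Compare multisets first by their
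images, then by the total cost of the occupied slots, and then by any term order.

Let $M$ have only standard pairs. Every factorization of the image of a pair
lifts to a factorization of the product of that pair. Hence the image of $M$ has
only standard pairs, and so it is determined by the product of $M$.

Suppose that an occupied slot costs more than a free one. The two slots lie in
different members of $M$. Freeing the last occupied slot of the first member and
occupying the first free slot of the second gives a smaller pair with the same
product, a contradiction. Thus the occupied slots are the cheapest ones. Their
number is the exponent of $x_{n+1}$ in the product, and slots of equal cost have
the same $g$ and the same $i$. This determines $M$.
\end{proof}

Call $\A$ \emph{$2$-full}, as in~\cite{Vu}, if every monomial of degree $2m$ is a
product of two letters. Splitting a variable preserves this property.

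\begin{proposition}\label{p:add}
If $\A$ is $2$-full and has a quadratic basis, then every $\A'$ with
$\A\subseteq\A'\subseteq\A_{m,n}$ has a quadratic basis.
\end{proposition}

\begin{proof}
Compare multisets first by the number of members outside $\A$, and then by a term
order extending the given one. All standard pairs lie in $\A$, so (Q) is
inherited from $\A$.
\end{proof}

\section{Proof of Theorem~\ref{t:one}}\label{s:one}

\subsection{The plan of the proof}
We divide the proof into five lemmas. The first treats the exceptional vectors,
and the second treats all other vectors except the squarefree cubics.

\begin{lemma}\label{l:bad}
If $m\geq3$ and $v=x_1^{m-2}x_2^2$, then $P(\A_{m,n}\setminus\{v\})$ has an
interval that is not Cohen--Macaulay.
\end{lemma}

\begin{lemma}\label{l:gb}
Suppose that $v$ is not one of the exceptions in Theorem~\ref{t:one} and is not a
squarefree monomial of degree three. Then $\A_{m,n}\setminus\{v\}$ has a
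quadratic basis.
\end{lemma}

In the remaining case we call the first three variables $x,y,z$ and take $v=xyz$.
The next lemma is the core of the paper.

\begin{lemma}\label{l:cubic}
The set $\A_3^\bullet$ has a shelling system whose moves preserve the property
that the last letter of the word is divisible by $y^2$.
\end{lemma}

To add further variables, we need slightly more control of the last letter.

\begin{lemma}\label{l:flag}
The set $\A_3^\bullet$ has a shelling system whose moves preserve, for each
$d\in\{1,2\}$, the property that the last letter is divisible by $y^d$.
\end{lemma}

\begin{lemma}\label{l:more}
For every $n\geq3$, the set $\A_{3,n}\setminus\{xyz\}$ has a shelling system.
\end{lemma}

Theorem~\ref{t:one} follows from Lemmas~\ref{l:bad}, \ref{l:gb}
and~\ref{l:more} together with the two criteria.

\subsection{Proofs of Lemmas~\ref{l:bad} and~\ref{l:gb}}

\begin{proof}[Proof of Lemma~\ref{l:bad}]
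We use the cubic relation pointed out in~\cite{Vu}. Let
$\zz=(x_1^{m-1}x_2)^3$. In a word with product $\zz$, the exponents of $x_2$ are
$1,1,1$ or a permutation of $0,0,3$, and both kinds occur. The chain of the first
word meets the other chains only in $1$ and $\zz$. Thus the order complex of the
open interval $(1,\zz)$ is one-dimensional and disconnected.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:gb}]
The set $\A_{m,2}\setminus\{x_1^m\}=x_2\A_{m-1,2}$ has the same toric ideal as
$\A_{m-1,2}$. Splitting $x_2$ repeatedly, we obtain the lemma for $v=x_1^m$ from
Proposition~\ref{p:split}.

Now let $v$ involve at least two variables. Put $X=x_1^m$, $Z=x_n^m$ and
$[l]=x_1^{m-l}x_n^l$. After a permutation of the variables, $v$ is long and falls
under one of the five cases of Table~\ref{tab:special}. Case~1 means that $v$ has
degree at least two in $x_2,\dots,x_{n-1}$. It covers every $v$ with at least
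three variables, because $v$ is not a squarefree cubic. In this case $i$ is the
smallest index greater than $1$ with $x_i\mid v$. For a long monomial $g$ we
write
\[
g'=gx_n/x_j,\qquad g''=x_jx_n^{m-1},
\]
where $j$ is the largest index less than $n$ with $x_j\mid g$. Note that $g$ and
$g'$ are the first two divisors of $gZ^{k}$, $k\geq1$, in the lexicographic list.

\begin{table}[ht]
\centering\small
\begin{tabular}{c|l|c|ccc}
Case & $v$ & $c$ & pair for $Xv$ & pair for $vZ$ & pair for $cZ$\\ \hline
1 & see the text & $vx_1/x_i$ & $x_1^{m-1}x_i,\ c$ & $v',\ v''$ & $c',\ c''$\\
2 & $[l]$, $3\leq l\leq m-4$ & $[l-1]$ & $[1],\ c$ & $[l+1],\ [m-1]$
  & $[l+1],\ [m-2]$\\
3 & $[3]$, $m=6$ & $[1]$ & $[2],\ c$ & $[4],\ [5]$ & $[2],\ [5]$\\
4 & $[1]$, $m\geq4$ & -- & -- & $[2],\ [m-1]$ & --\\
5 & $[1]$, $m=2$ & -- & -- & -- & --
\end{tabular}
\caption{The postponed letter $c$ and the special pairs.}
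\label{tab:special}
\end{table}

The table defines a long letter $c$ (in Cases~1--3) and up to three \emph{special
pairs}. Delete $v$ from the lexicographic list, and postpone $c$ so that it comes
directly after all other letters divisible by $x_1$. (Postponing one atom is also
a feature of Tancer's order $<^S$ in~\cite{Tan}. In Cases~4 and~5 we recover
Vu's result.) We use the term order that belongs to this list.

\begin{claim}\label{c:standard}
The standard multisets are:
\begin{enumerate}[(i)]
\item the sorted multisets that avoid $v$ and $c$;
\item the letter $c$, or the special pair for $Xv$, together with copies of $X$;
\item the special pair for $vZ$ or for $cZ$, together with copies of $X$ and $Z$.
\end{enumerate}
\end{claim}

\begin{proof}
If the sorted factorization of $\zz$ avoids $v$ and $c$, the greedy procedure
finds it by (F1). Otherwise (F3) gives $\zz=X^kgZ^{k'}$ with $g\in\{v,c\}$. Such a
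$\zz$ is outside $\Lambda$ in Case~5, and also in Case~4 if $k'=0$. We exclude
these possibilities, as well as $\zz=v$.

Let $k'\geq1$. The greedy procedure takes $k$ copies of $X$. The earliest divisor
of $gZ^{k'}$ other than $v$ and $c$ is the first member of the special pair for
$gZ$. It is divisible by $x_1$, so it precedes $c$ and is taken next. What remains
is the second member times a power of $Z$, and this falls under (i).

Let $k'=0$. For $g=c$ we get $k$ copies of $X$ and then $c$. For $g=v$ we get only
$k-1$ copies of $X$, since $v\notin\Lambda$. They are followed by the earliest
divisor of $Xv$ other than $X$ and $c$, which yields the special pair for $Xv$.
\end{proof}

We verify (Q). Let $M$ have only standard pairs. If none of them is special, then
$M$ falls under (i) by (F2), or it consists of $c$ and copies of $X$.

Suppose that $M$ contains a special pair $\{g,h\}$ and a further member
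$f\notin\{X,Z\}$. In Cases~2--4 both $g$ and $h$ are long, so $\{f,g\}$ and
$\{f,h\}$ are special by (F3). This is impossible, because the graph of special
pairs has neither loops nor triangles. In Case~1 we may take $g\in\{c,v',c'\}$.
These three letters are distinct and long, whereas their partners are not long.
Hence $g$ lies in only one special pair, and (F3) gives $f=h$. But $h$ is not a
power of a variable, so $\{h,h\}$ is not standard.

Thus all further members of $M$ are $X$ or $Z$. Since $\{c,Z\}$ is not standard,
$M$ falls under (ii) or (iii).
\end{proof}

\subsection{Proof of Lemma~\ref{l:cubic}}
We name the nine letters as follows:
\[
A=x^3,\quad a=x^2y,\quad b=xy^2,\quad B=y^3,\quad r=xz^2,\quad s=yz^2,
\]
\[
C=z^3,\quad p=x^2z,\quad q=y^2z.
\]
The first six are \emph{head letters} and the last three are \emph{tail letters}.
A string of these symbols always denotes a word. Products are written as exponent
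vectors, so that $312$ stands for $x^3yz^2$.

\heading{The system.}
Table~\ref{tab:pairs} assigns an ordered \emph{default pair} to each of the $28$
monomials of degree six. It also lists, up to order, all other pairs with the same
product. The defaults use as many tail letters as possible. This preference was
suggested by the weight degeneration in~\cite{Cav} and by the treatment of the
ring through the ideal $(x^2,y^2,z^2)$ in~\cite{CC}.

\begin{table}[ht]
\[
\begin{array}{lll|lll|lll|lll}
600&AA&     &501&Ap&     &312&As&(ra)    &033&sq&(BC)\\
510&Aa&     &411&ap&     &222&pq&(rb,\,as)&204&Cp&(rr)\\
420&Ab&(aa) &321&Aq&(bp) &132&rB&(bs)    &114&rs&\\
330&AB&(ab) &231&aq&(Bp) &042&qq&(sB)    &024&Cq&(ss)\\
240&aB&(bb) &141&bq&     &303&rp&(AC)    &105&rC&\\
150&bB&     &051&Bq&     &213&sp&(aC)    &015&sC&\\
060&BB&     &402&pp&(Ar) &123&rq&(bC)    &006&CC&
\end{array}
\]
\caption{Products, default pairs and, in parentheses, the other factorizations.}
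\label{tab:pairs}
\end{table}

The defaults alone violate (C2). The words $AAs$, $rBB$ and $AsC$ consist of
default pairs, and so do the words $app$, $bqq$ and $rsp$ with the same products.
To repair this, we introduce four families of words, called \emph{trains}:
\[
L_0:\ A(rb)^k,\qquad L_1:\ A(rb)^kr,\qquad
R_0:\ (as)^kB,\qquad R_1:\ s(as)^kB\qquad(k\geq0).
\]
Two adjacent letters of a word are \emph{preceded by $L_i$} if the part of the
word to their left ends with a train from $L_i$. They are \emph{followed by
$R_i$} if the part to their right begins with a train from $R_i$. The \emph{normal
pair} at this place is the default pair with the same product, with four
exceptions.
\begin{enumerate}
\item[(E1)] For product $312$ it is $ra$ if the place is preceded by $L_0$ or
followed by the letter $C$.
\item[(E2)] For product $132$ it is $bs$ if the place is followed by $R_0$.
\item[(E3)] For product $420$ at a place followed by $R_1$, it is $bA$ if the
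place is also preceded by $L_1$, and $aa$ otherwise.
\item[(E4)] For product $240$ at a place preceded by $L_1$, it is $Ba$ if the
place is also followed by $R_1$, and $bb$ otherwise.
\end{enumerate}
The allowed moves replace a pair that is not normal by the normal pair.

The \emph{mirror image} of a word of head letters is obtained by reversing it and
exchanging $A\leftrightarrow B$, $a\leftrightarrow b$, $r\leftrightarrow s$. This
exchanges $L_i$ with $R_i$. Apart from the clause about $C$, it preserves the
rules for the normal pairs that consist of head letters.

At the last cut of a word, the only exceptional normal pairs are $ra$ and $bb$.
So Table~\ref{tab:pairs} shows that the normal pair there ends in $b$, $B$ or $q$
whenever its product is divisible by $y^2$. This proves the assertion about the
last letter. It remains to verify (C2) and (C1).

\heading{Condition (C2).}
We call the following words \emph{canonical}; here $\varnothing$ is the empty word
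and all exponents are non-negative.
\[
\begin{array}{rlrl}
\text{(I)}& A^k\,e\,p^iq^j,\quad e\in\{\varnothing,a\};&\qquad
\text{(II)}& A^k\,e\,B^lq^j,\quad e\in\{\varnothing,a,b\};\\[1mm]
\text{(III)}& e\,C^kp^iq^j,\quad e\in\{\varnothing,r,s,rs\};&\qquad
\text{(IV)}& As\,p^iq^j\ \text{ and }\ rB\,q^j.
\end{array}
\]
Each consists of a \emph{head}, made of head letters, followed by a \emph{tail},
made of tail letters.

\begin{claim}\label{c:canon}
A canonical word is determined by its product.
\end{claim}

\begin{proof}
Let the product be $x^\alpha y^\beta z^\gamma$ and let $N$ be the length. We have
$\gamma<N$ exactly for the words (I) and (II) with nonempty head, and then the tail
has $\gamma$ letters. If such a word contains $p$, then
$\beta=2j+\deg_y e<2\gamma$. Otherwise it has the form (II), and
$\beta=2\gamma+3l+\deg_ye$. In either case $\beta$ determines the word.

If $\gamma\geq N$, the word has the form (III) or (IV). Tail letters have even
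degree in $x$ and in $y$, so the parities of $\alpha$ and $\beta$ determine the
head unless both are odd. In that case the head is $rs$ if $\gamma>N$. If
$\gamma=N$, it is $As$ for $\alpha\geq3$ and $rB$ for $\alpha=1$. The tail is then
determined, because the exponent vectors of $C,p,q$ are linearly independent.
\end{proof}

\begin{claim}\label{c:blocks}
A block of an $S$-reduced word is canonical or is one of
\[
A^k\,\underline{aa},\qquad \underline{bA},\qquad \underline{bb}\,B^lq^j,\qquad
\underline{Ba},\qquad \underline{ra}\,p^iq^j,\qquad \underline{bs}.
\]
\end{claim}

\begin{proof}
All adjacent pairs of the block are normal in the given word. In a normal pair,
$r$ is never the second letter, and $s,C,p,q$ are followed only by tail letters.
So the block consists of a head and a tail $C^kp^iq^j$. In the head, $r$ can only
be first and $s$ can only be last.

Suppose that the head has at least three letters and begins with $rgh$. Then
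$g\in\{a,B\}$. If $g=a$, then $ra$ is preceded by $L_0$, since $h\neq C$. Hence
$ah$ is preceded by $L_1$. At such a place neither $aa$ nor $aB$ is normal, and no
other head letter can follow $a$. If $g=B$, then either $h=B$, or $h=a$ and $Ba$
is followed by $R_1$. In both cases $rB$ is followed by $R_0$, so it is not
normal. We have a contradiction in each case. The mirror argument excludes a head
that has at least three letters and ends with $s$.

Thus a head containing $r$ or $s$ is one of $r$, $s$, $rs$, $As$, $ra$, $rB$, $bs$.
By (E1), the head $As$ is not followed by $C$. By (E2), the head $bs$ is followed
by $a$ or $B$, so its tail is empty. The pairs $aC$, $BC$ and $Bp$ are never
normal. This leaves the words (III) and (IV), $ra\,p^iq^j$ and $bs$.

Finally, let the head contain neither $r$ nor $s$. If only default pairs occur,
the block has the form (I), (II) or (III). A normal pair $aa$, $bA$ or $Ba$ is
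followed by $s$, so it ends the block. A normal pair $bb$, $bA$ or $Ba$ is preceded
by $r$, so it begins the block. Extending $aa$ to the left gives only $A^kaa$, and
extending $bb$ to the right gives only $bbB^lq^j$.
\end{proof}

Replacing the underlined pairs in Claim~\ref{c:blocks} by the defaults gives the
canonical words $A^k\underline{Ab}$, $\underline{aB}B^lq^j$,
$\underline{As}p^iq^j$ and $\underline{rB}$. Let $w$ and $w'$ be $S$-reduced words
that agree on $S$. By the two claims, corresponding blocks of $w$ and $w'$ either
coincide or differ in just one pair, the underlined one. Call such a pair
\emph{disputed}. Disputed pairs are disjoint. In each of the two words they are
normal and belong to the list
\[
Ab,\ aa,\ bA,\quad aB,\ bb,\ Ba,\quad As,\ ra,\quad rB,\ bs.
\]
No member of this list begins with $s$, ends with $r$, or contains $C$.

Suppose that, in one of the words, a disputed pair is preceded by a train $T$ from
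$L_0$ or $L_1$. No disputed pair lies inside $T$, since $Ar$, $rb$ and $br$ are not
in the list. A disputed pair ending in the first letter of $T$ would be $bA$, and
so it would be followed by $s$. But the next letter is $r$ or the first letter of a
disputed pair. Hence $T$ meets no disputed pair, and it occurs at the same place in
the other word. The mirror argument applies to $R_0$ and $R_1$. The letters $C$
also occupy the same positions in $w$ and $w'$.

Consequently, (E1)--(E4) prescribe the same normal pair in $w$ and $w'$ at every
disputed place. So there is no such place, and $w=w'$.

\heading{Condition (C1).}
Suppose that there is a cycle. We regard it as repeated forever, so that every
change is later undone. For the rest of this proof, ``move'' means a move of this
cycle.

\begin{claim}\label{c:tail}
No move changes or creates a tail letter, and no move turns $AsC$ into $raC$.
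\end{claim}

\begin{proof}
By Table~\ref{tab:pairs}, the number of tail letters never decreases, so it is
constant. A normal pair with one tail letter has it in the second position. Thus
the positions of the tail letters can only shift to the right, and they are
constant too. The table also shows that a move on a pair ending in a tail letter
raises this letter in the order $C<p<q$. The rightmost tail letter that ever
changes is changed only in this way, so it could not be restored. Hence no tail
letter changes.

A letter directly before $C$ can therefore change only as the second letter of a
pair. It can never become $r$. It can become $s$ only by the move $sr\to rs$,
because $As$ and $bs$ are not normal before $C$. So once it is $a$, it never
returns to $s$.
\end{proof}

In particular, the pairs $Ar$, $rb$, $rr$, $as$, $sB$, $ss$ and their reversals are
never rewritten. We call them \emph{inert}.

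The \emph{height} of a monomial is its degree in $y$ minus its degree in $x$. The
letters $A,a,r,b,s,B$ have heights $-3,-1,-1,1,1,3$. The height of a cut is the
height of the product of the letters to its left; here we also count the two ends
of the word as cuts. A move affects the height of its own cut only. The only moves
that do not change this height are $ar\to ra$ and $sb\to bs$. They shift an $r$ to
the left or an $s$ to the right, so they cannot form a cycle on their own. Hence
some move raises its cut.

A default pair of head letters has the lowest possible first letter, so a raising
move produces an exceptional pair. By (E1)--(E4) and Claim~\ref{c:tail}, it has one
of the forms
\begin{enumerate}
\item[(U1)] $A(rb)^k\,[As\to ra]$,
\item[(U2)] $A(rb)^kr\,[aB\to bb]$ \ or \ $A(rb)^kr\,[aa\to bA]$,
\item[(U3)] $A(rb)^kr\,[Ab\to bA]\,s(as)^lB$,
\end{enumerate}
or it is a mirror image of one of these. The mirror images account for $rB\to bs$,
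for $Ab\to aa$ and $bb\to Ba$, and for $aB\to Ba$, respectively. The \emph{anchor}
of a move (U1)--(U3) is the cut just before the displayed initial $A$. The anchor
of a mirror image is the cut just after the corresponding final $B$. In every case,
the new height of the raised cut is $3$ or $4$ less than the height of the anchor.

Let $H$ be the greatest height of the anchor of a raising move, measured at the
time of that move. No move raises a cut above $H-3$. A cut of height greater than
$H-3$ cannot be lowered either, as it could not be restored. The only possible
moves at such a cut are thus $ar\to ra$ and $sb\to bs$, and we obtain:
\begin{equation}\tag{$*$}
\text{no move at a cut of height greater than $H-3$ involves $A$ or $B$.}
\end{equation}
We now show that no raising move has an anchor of height $H$, which is a
contradiction. Taking mirror images reverses the sequence of heights, up to an
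additive constant, and the clause about $C$ plays no role below. So it is enough to
treat (U1)--(U3).

\begin{claim}\label{c:frozen}
If a train $A(rb)^kr$ starts at a cut of height $H$ at some moment, then none of
its letters ever changes.
\end{claim}

\begin{proof}
Consider the first later move that changes one of these letters. By $(*)$, it is
not at the left end of the train. The pairs inside the train are inert. So the move
rewrites a pair $rg$ at the right end, where $g$ is a head letter. The pairs $rA$,
$rb$ and $rr$ are inert. The pair $rs$ is normal, and so is $ra$, because it is
preceded by $L_0$. The remaining possibility is $rB\to bs$. It would raise a cut
from $H-4$ to $H-2$, which is impossible.
\end{proof}

A move (U1) with anchor at height $H$ creates a train as in Claim~\ref{c:frozen},
and it changes the last letter of this train in doing so. This contradicts the
claim.

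Consider a move (U2) with anchor at height $H$. Its train never changes, and the
letter after the train turns from $a$ into $b$. This letter can only be changed as
the first letter of a pair preceded by $L_1$. At such a place no normal pair of
head letters begins with $a$. So the letter is never restored, a contradiction.

Finally, a move (U3) with anchor at height $H$ produces the string
\[
A(rb)^kr\;bA\;s(as)^lB,
\]
whose ends have heights $H$ and $H-2$. Consider the first later move that changes
this string. By $(*)$, it is not at one of the ends. The pair $bA$ is normal, and
all other pairs of the string except $As$ are inert. The pair $As$ is preceded by
$A(rb)^{k+1}$, so the move is of the form (U1) with anchor at height $H$. We have
already excluded this.

Hence there is no cycle, and Lemma~\ref{l:cubic} is proved. \qed

\subsection{Proofs of Lemmas~\ref{l:flag} and~\ref{l:more}}

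\begin{proof}[Proof of Lemma~\ref{l:flag}]
We extend the previous system lexicographically from the right, in the spirit of
recursive atom orderings~\cite{BW} and of Criterion~II in~\cite{Tan}. Let
$\Y=\{b,B,q\}$ be the set of letters divisible by $y^2$. Rank the letters so that
the members of $\Y$ share the first place and are followed by $s,a,C,r,p,A$, in
this order. The \emph{front} of a word is its prefix up to the last letter from
$\Y$; it is empty if there is no such letter. We allow
\begin{enumerate}[(a)]
\item the moves of Lemma~\ref{l:cubic} on the front, regarded as a word on its own;
\item every move whose second letter lies outside the front and is replaced by an
earlier letter.
\end{enumerate}
The letters divisible by $y$ are those of $\Y\cup\{s,a\}$, so the last letter
behaves as required.

Suppose that there is a cycle, and consider the rightmost position that it changes.
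If this position is at some moment outside the front, then its letter gets earlier
with each change until it enters $\Y$, and after that it stays in $\Y$. So it is
never restored. If the position is always in the front, then the front has constant
length, and we have a cycle of moves (a). This contradicts Lemma~\ref{l:cubic}.
Thus (C1) holds.

Consider a pair $gh$ with $h$ outside the front. If $g$ is earlier than $h$, the
swap is allowed. The following moves are allowed as well:
\[
\begin{array}{llll}
ss\to Cq,& as\to pq,& aa\to Ab,& Ca\to ps,\\
ra\to As,& rr\to pC,& pr\to AC,& pp\to Ar.
\end{array}
\]
Hence the front of an $S$-reduced word is a union of blocks. Each later block is
$A^keC^l$ or $A^keC^ls$ with $e\in\{\varnothing,p,r\}$, or it is $A^kea$ with
$e\in\{\varnothing,p\}$. These words are determined by their lengths and their
degrees in $y$ and $z$. Their degree in $y$ is at most one, whereas the last block
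of the front has degree at least two in $y$. So two $S$-reduced words that agree on
$S$ have fronts of the same length and coincide after the fronts. The fronts
coincide by Lemma~\ref{l:cubic}. Thus (C2) holds.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:more}]
Call $x,y,z$ the \emph{old} variables and the others, $t_1,\dots,t_{n-3}$, the
\emph{new} ones. Every monomial is the product of an old part and a new part. The
\emph{type} of a letter is the degree of its new part. The letters $xzt_i$ are
\emph{wild}. A \emph{stretch} of a word is a maximal nonempty run of letters of
type $0$, together with the next letter if that letter has type $1$ or $2$ and is
not wild.

Substituting $y$ for all new variables turns a stretch into a word over
$\A_3^\bullet$, its \emph{shadow}. For a fixed new part of degree $d\in\{1,2\}$,
this substitution is a bijection from the letters that are not wild to the letters
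of $\A_3^\bullet$ divisible by $y^d$. So every move of Lemma~\ref{l:flag} on the
shadow lifts to a move on the stretch that keeps all new parts. We allow
\begin{enumerate}[(a)]
\item every move that lowers the type of the first letter of the pair;
\item the exchange of a factor $t_j$ of the first letter with a factor $t_i$ of the
second, where $i<j$;
\item every move on a pair of types $(1,2)$ that keeps the new parts and produces
the old parts $(xz,y)$;
\item every move on a letter of type $0$ followed by a wild letter that keeps the
new parts and leaves no wild letter in the pair;
\item the lifted moves on the stretches.
\end{enumerate}

A move (a) shifts new variables to the right, and all other moves keep the types.
So a cycle contains no move (a). It contains no move (b) either, since such a move
shifts a larger index to the right and (c)--(e) keep the new parts. The second
letter of a move (c) lies in no stretch, and after this move none of (c)--(e) can
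change it again. So (c) does not occur. Next, (d) lowers the number of wild letters
and (e) preserves it. Thus only moves (e) occur, and the stretches keep their
positions. This contradicts Lemma~\ref{l:flag}, and (C1) follows.

For (C2), we first describe a block of an $S$-reduced word. Consider adjacent
letters of types $d_1\geq1$ and $d_2\leq2$. If $d_1+d_2\geq4$, a move (a) leads to
the types $(d_1+d_2-3,3)$. If $d_1+d_2\leq3$, a move (a) leads to the types
$(0,d_1+d_2)$, provided that the old part of the product has a cubic divisor other
than $xyz$. This fails only when the old part equals $xyz$. In that case the types
$(3,0)$ are impossible, and the types $(2,1)$ can be changed to $(1,2)$. In view of
(c), the only such pair that can occur inside a block has types $(1,2)$ and old
parts $(xz,y)$.

Moreover, a wild letter cannot follow a letter of type $0$ inside a block. Indeed,
write the latter as $\ell u^2$ with old variables $\ell,u$. A move (d) replaces the
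old parts $(\ell u^2,xz)$ by $(xu^2,\ell z)$ if $\ell\neq x$, and by $(zu^2,x^2)$ if
$\ell=x$. So a wild letter is always the first letter of its block.

It follows that the sequence of types in a block has one of two forms. Either it
consists of zeros, at most one entry $1$ or $2$, and threes, in this order, or it is
$1,2,3,\dots,3$ with the old parts $xz,y$ at the beginning. The second form occurs
exactly when the old part of the product of the block is $xyz$. Hence this product
determines the types. It also determines the new parts, because by (b) the new
variables appear in sorted order. Finally, the block contains a wild letter exactly
when the old part of its product is $xz$ or $xyz$.

Now let two $S$-reduced words agree on $S$. We have shown that they have the same
types, new parts and wild letters, and hence the same positions of stretches. A cut
outside $S$ that is not inside a stretch either lies in a pair with old parts
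$(xz,y)$, or is followed in its block only by letters of type $3$. In both cases the
rest of the block is the same in the two words. So their chains meet at every cut
that is not inside a stretch. In particular, the letters outside the stretches
coincide. The shadows of corresponding stretches agree on the cuts from $S$ and
have no allowed moves at the other cuts, so they coincide by Lemma~\ref{l:flag}.
This proves (C2).
\end{proof}

\section{Proof of Theorem~\ref{t:many}}\label{s:many}

Let $\B\subseteq\A_{m,4}$ consist of the monomials that are not divisible by
$x_1x_2x_3x_4$.

\begin{lemma}\label{l:four}
The set $\B$ is $2$-full and has a quadratic basis.
\end{lemma}

The theorem follows from this lemma. Split the four variables into the four given
classes. By Proposition~\ref{p:split}, the monomials of degree $m$ that miss at
least one class form a $2$-full set with a quadratic basis. This set is contained
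in $\A$, so Proposition~\ref{p:add} and Theorem~\ref{t:cii} apply.

\begin{proof}[Proof of Lemma~\ref{l:four}]
The two \emph{halves} of a monomial are its part in $x_1,x_2$ and its part in
$x_3,x_4$. A monomial is \emph{mixed} if neither half is $1$. A mixed monomial of
degree $m$ lies in $\B$ exactly when one of its halves is a power of a variable. We
use the following observation several times.
\begin{equation}\tag{$**$}
\parbox{0.8\textwidth}{For $0\leq t\leq m$, a monomial of degree $m+t$ in two
variables is divisible by the $t$-th power of one of them.}
\end{equation}
A monomial of degree $2m$ has a half of degree $m+t$ with $0\leq t\leq m$. Transfer
a $t$-th power of a variable from this half to the other one. This gives a
factorization into two letters of $\B$, at most one of which is mixed. In
particular, $\B$ is $2$-full.

For a half $u$ of a mixed letter, put $\varphi(u)=0$ if $u$ is a power of $x_1$ or
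$x_3$, put $\varphi(u)=1$ if it is a power of $x_2$ or $x_4$, and put
$\varphi(u)=2$ otherwise. Compare multisets by the number of mixed letters, then by
the sum of $\varphi$ over their halves, then by the number of unmixed letters that
are not powers of a variable, and then by any term order.

Let $M$ have only standard pairs. By the factorization above, $M$ has at most one
mixed letter. Let $M_1$ consist of the members of $M$ that involve only $x_1$ and
$x_2$. By $(**)$ with $t=m$, at most one member of $M_1$ differs from $x_1^m$ and
$x_2^m$. So $M_1$ is sorted.

Let $\yy$ be the first half of the product of $M$, and let $t$ be the remainder of
$\deg\yy$ modulo $m$. A mixed letter is present exactly when $t\neq0$. In that case
its first half $u$ has degree $t$, and we claim that $\yy$ determines $u$. If
$\deg\yy=t$, then $u=\yy$. Otherwise take $g\in M_1$. By $(**)$, one of
$x_1^t,x_2^t$ divides $ug$. Using this power in place of $u$, and adjusting $g$,
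keeps both letters in $\B$. Since the pair is standard, $u\in\{x_1^t,x_2^t\}$. For
the same reason, if $u=x_2^t$, then no member of $M_1$ is divisible by $x_1^t$. All
members of $M_1$ but at most one then equal $x_2^m$, so $x_1^t$ does not divide
$\yy$. Hence $u=x_1^t$ if $x_1^t$ divides $\yy$, and $u=x_2^t$ otherwise.

Thus $\yy$ determines $u$ and $M_1$. The same argument applies to $x_3,x_4$. So $M$
is determined by its product, and (Q) holds.
\end{proof}

\section{Relation to lexicographic shellability}\label{s:lex}

The method of~\cite{Tan} need not produce lexicographic shellings. We show that the
posets treated there nevertheless have them.

\heading{Recursive atom orderings.}
By a theorem of Bj\"orner and Wachs~\cite{BW}, a bounded graded poset is
CL-shellable if and only if it has a \emph{recursive atom ordering}. For a poset of
length one this is no condition. For a longer poset it is a linear order of the
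atoms with the following two properties.
\begin{enumerate}
\item[(R1)] For each atom $g$, the interval above $g$ has a recursive atom ordering
that begins with the elements covering an atom earlier than $g$.
\item[(R2)] If $\yy$ lies above an atom $g$ and above an earlier atom, then some
element below or equal to $\yy$ covers both $g$ and an atom earlier than $g$.
\end{enumerate}

\begin{proposition}\label{p:cl}
If $v$ involves at least four variables, then every interval of
$P(\A_{m,n}\setminus\{v\})$ is CL-shellable. In particular, this holds for
$\pinch_n$ with $n\geq4$.
\end{proposition}

\begin{proof}
We may assume that $x_1x_2x_{n-1}x_n$ divides $v$. Use the list of letters from
Case~1 in the proof of Lemma~\ref{l:gb}; now $i=2$ and
$v''=c''=x_{n-1}x_n^{m-1}$. For a letter $g$, let $F(g)$ be the set of letters $h$
that are not earlier than $g$ and form a standard pair with $g$. By the greedy
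description, $h\notin F(g)$ exactly when the product $gh$ covers a letter earlier
than $g$.

Each $F(g)$ is a final segment of the list. Indeed, by Claim~\ref{c:standard},
$F(X)$ contains all letters and $F(c)$ is empty. For any other $g$ with last
variable $x_j$, the sorted pairs contribute the monomials in $x_j,\dots,x_n$, which
form a final segment. The special pairs add $c$ to $F(x_1^{m-1}x_2)$, and they add
$x_{n-1}x_n^{m-1}$ to $F(v')$ and $F(c')$. Each time the added letter directly
precedes the segment.

Order the atoms of every interval $[1,\zz]$ as in the list. Then (R1) follows by
induction on the length. For (R2), take the standard factorization of $\yy/g$. If
all its members were in $F(g)$, then by (Q) adding $g$ would give the standard
factorization of $\yy$, with earliest letter $g$. This contradicts the greedy
description, since an earlier letter lies below $\yy$. So some member $h$ is outside
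$F(g)$, and $gh$ is the required element.
\end{proof}

\end{document}
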